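\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Un}{\mathrm{U}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\CF}{\mathbf{cf}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title[Characters from conjugacy classes]{Irreducible characters from conjugacy classes of unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unitriangular matrix, class function, Hopf monoid, character table, Fourier transform, finite $p$-group}
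\subjclass[2020]{05E10; 16T30; 20C15; 20D15; 68Q12; 68Q17}

\begin{document}

\begin{abstract}
We construct a bijection between the conjugacy classes and the irreducible characters of the group of $n\times n$ unitriangular matrices over $\Fb_q$. It is valid in every characteristic, and both it and its inverse are computable in time polynomial in $n$ and $\log q$. It comes from a factorization of the character table into sparse matrices, whose blocks are scalars and Fourier matrices of prime order. We also obtain a positive rule for restrictions and tensor products of irreducible characters, and a quantum Fourier transform of polynomial size. These constructions extend to all finite $p$-groups. They provide a combinatorial model for the Hopf monoid of class functions on unitriangular matrices. We show that its structure constants are $\SP$-complete, so that the rule cannot be replaced by a formula that is quick to evaluate unless every counting problem in $\SP$ has one.
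\end{abstract}

\maketitle

\section*{Introduction}

The classification of the conjugacy classes of the unitriangular groups $\Un_n(q)$ is a wild problem~\cite{Gud}. For this reason, much of the combinatorial work on these groups deals with the coarser superclasses and supercharacters of Andr\'e, Yan, and Diaconis and Isaacs~\cite{And,Yan,DI}. Aguiar, Bergeron and Thiem~\cite{ABT} built Hopf monoids from both the class functions and the superclass functions. They gave a model for the second in terms of set partitions. The first, denoted $\CF(\Un)$, was left without a combinatorial description.

The purpose of this paper is to describe the full character theory of $\Un_n(q)$, and with it the Hopf monoid $\CF(\Un)$. We require of a description that its objects can be recognized, and its maps evaluated, in time polynomial in $n$ and $\log q$. This is the usual standard for a combinatorial interpretation~\cite{Pak}, and wildness does not exclude it. The constructions apply to any finite $p$-group with a chosen chief series. The necessary tools are collected in Section~\ref{s:groups}.

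In Section~\ref{s:irr} we index the irreducible characters by certain words, which for $\Un_n(q)$ are strictly upper triangular matrices. Section~\ref{s:bij} contains the main result. For a group of order $p^m$, we join the basis of conjugacy classes to the basis of irreducible characters by a chain of $m+1$ orthonormal bases of the space of class functions. Consecutive bases differ only by phases and by Fourier transforms of size $p$. This yields an explicit \emph{bijection between classes and characters} (Theorem~\ref{t:bij}), and a \emph{factorization of the character table} in the manner of the fast Fourier transform (Theorem~\ref{t:table}).

In Section~\ref{s:induced} we decompose the representations induced from linear characters. We deduce a positive rule for restrictions and tensor products (Theorem~\ref{t:rule}), and \emph{a quantum Fourier transform of polynomial size for every finite $p$-group} whose operations can be computed in polynomial time (Theorem~\ref{t:qft}). The model for $\CF(\Un)$ is assembled in Section~\ref{s:hopf}. Its limits are determined in Section~\ref{s:hard}: the coefficients of the coproduct and the Kronecker coefficients are $\SP$-complete, and the character values are $\SP$-hard. Section~\ref{s:app} presents some applications.

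Several ingredients are classical. Canonical representatives for the conjugacy classes are due to Vera-L\'opez and Arregi~\cite{VA}, and the subgroup algorithms we use are standard~\cite{HEO,Luk}. The reduction step of Section~\ref{s:irr} is Clifford theory. Versions of it underlie the character algorithms in~\cite{Con,BC,Evs}, the constructions in~\cite{BD,Mar}, and the multiplicity theory of nilpotent Lie groups~\cite{CGG}. Those algorithms treat all characters at once; here we follow a single branch. That the intermediate bases of Section~\ref{s:bij} have the right number of elements is a theorem of Gallagher~\cite{Gal}. Baum's Fourier transform~\cite{Bau} takes $O(|G|\log|G|)$ operations. Quantum Fourier transforms of polynomial size are known for abelian and symmetric groups and for several families of solvable groups, including the Heisenberg groups~\cite{Kit,Bea,PRB,MRR,Bac}. We know of no earlier one for the groups $\Un_n(2)$, and of no earlier explicit bijection between their classes and characters.

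The meaning of wildness for these groups is discussed in~\cite{DM}. For hardness results on the symmetric groups see~\cite{IMW,IPP}, and for the complexity of counting conjugacy classes see~\cite{CCC}. Our description is algorithmic and depends on the chosen coordinates. It does not decide the polynomiality conjectures of~\cite{Hig} and~\cite{ABT}, for which see~\cite{PS}.

\smallskip

Representations and class functions are complex. Linear characters are written additively, with values in $\mathbb{Q}/\Zb$, and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. A \emph{digit} is an element of $\Zb/p$, identified with one of $0,\dots,p-1$ when necessary. The \emph{Fourier matrix} is $F_p=p^{-1/2}\bigl(\ee(xy/p)\bigr)_{x,y\in\Zb/p}$.

\section{Finite $p$-groups}\label{s:groups}

This section fixes the model of computation and recalls how to work with subgroups, cosets and orbits.

\subsection{Coordinates}\label{ss:coord}

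Let $G$ be a group of order $p^m$. Fix a chain of normal subgroups
\[
1=G_0<G_1<\dots<G_m=G
\]
and surjective morphisms $\partial_i:G_i\to\Zb/p$ with kernel $G_{i-1}$. Each $G_i/G_{i-1}$ is central in $G/G_{i-1}$. We call $1,\dots,m$ the \emph{positions}.

For a subgroup $H$, put $H_i=H\cap G_i$, and let $I(H)$ be the set of $i$ with $H_i\neq H_{i-1}$. A \emph{basis} of $H$ is a family of elements $h_i\in H_i$, $i\in I(H)$, with $\partial_i(h_i)=1$. We fix a basis of $G$. Subgroups are given by bases, and linear characters by their values on a basis. A subgroup inherits coordinates from $G$. The group $G\times G$ has coordinates given by the subgroups $G_i\times1$ followed by the subgroups $G\times G_i$.

We assume that the elements of $G$ are stored as distinct strings of $s$ bits. The \emph{group operations} are the product, the inverse, the tests for membership in $G_i$, and the maps $\partial_i$. A procedure is \emph{efficient} if it is deterministic and its number of bit operations and group operations is bounded by a polynomial in $s$ that does not depend on $G$. Note that $m\log_2p\leq s$.

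\subsection{Unitriangular matrices}\label{ss:unit}

Let $G=\Un_n=\Un_n(q)$, with $q$ a power of $p$. Fix a basis $(\omega_l)$ of $\Fb_q$ over $\Fb_p$. The matrices $\omega_lE_{jk}$ with $j<k$ form an $\Fb_p$-basis of the strictly upper triangular matrices. List them as $X_1,\dots,X_m$, ordering by decreasing $k-j$, then by increasing $j$, then by increasing $l$. Let $G_i$ consist of the matrices $1+X$ with $X$ in the span of $X_1,\dots,X_i$, and let $\partial_i$ be the coefficient of $X_i$. The matrices $1+X_i$ are the basis of $G$.

For these groups, an efficient procedure runs in time polynomial in $n$ and $\log q$. We identify a word $(y_1,\dots,y_m)$ of digits with the matrix $\sum y_iX_i$.

\subsection{Subgroups and orbits}

For $K\leq H$, let $T(H/K)$ be the set of products $\prod h_j^{x_j}$, taken in decreasing order over $j\in I(H)\setminus I(K)$, where the $x_j$ are digits.

\begin{lemma}\label{l:sub}
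The set $T(H/K)$ is a left transversal of $K$ in $H$. The following tasks are efficient.
\begin{enumerate}
\item[(i)] To write $h\in H$ as $tk$ with $t\in T(H/K)$ and $k\in K$, and to evaluate a linear character of $K$ at $k$.
\item[(ii)] To find a basis of the kernel of a morphism $c:H\to\Zb/p$.
\item[(iii)] To find a basis of the subgroup generated by a list of polynomially many elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Run through $j\in I(H)$ in decreasing order. Move the current element from $H_j$ into $H_{j-1}$ by multiplying it on the right by a power of the basis element $k_j$ if $j\in I(K)$, and on the left by a power of $h_j$ otherwise. This writes $h=tk$, with $k$ a product of powers of basis elements. Since $T(H/K)$ has at most $[H:K]$ elements, it is a transversal.

For (ii), suppose $c\neq0$ and let $j$ be least with $c(h_j)\neq0$. Let $b$ be the power of $h_j$, with a digit as exponent, for which $c(b)=1$. The elements
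\begin{equation}\label{e:kernel}
h_k\,b^{-c(h_k)},\qquad k\in I(H)\setminus\{j\},
\end{equation}
form a basis of the kernel.

Part (iii) is the computation of an induced polycyclic sequence~\cite[Section~8.3]{HEO}. Reduce each generator against a partial basis, as above. If a nontrivial remainder is left, add a suitable power of it to the partial basis, and reduce in turn the $p$-th power of the new element and its commutators with the others. There are at most $m$ additions.
\end{proof}

Taking $K=1$ assigns digits $x_j$ to each element of $H$. The coset $hH_i$ is determined by the digits with $j>i$, and we represent it by the element whose other digits vanish. We order these representatives lexicographically, starting from the highest position.

\begin{lemma}\label{l:orbit}
Let $D\leq H\times H$ act on $H/H_i$ by $(u,v)\cdot g=ugv^{-1}$. Given a point, one can efficiently find the least point of its orbit, an element of $D$ carrying the first to the second, and the stabilizer of the least point.
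\end{lemma}
\begin{proof}
Suppose that the digits of $g$ above $j\in I(H)$ are least possible, and let $D'$ be the stabilizer of $gH_j$. Since $H_j/H_{j-1}$ is central in $H/H_{j-1}$, the map $d\mapsto\partial_j\bigl(g^{-1}(d\cdot g)\bigr)$ is a morphism on $D'$, and $d$ translates the $j$-th digit by this amount. If the morphism is zero, the digit cannot be changed. Otherwise, make the digit $0$ and replace $D'$ by the kernel. Continue down to position $i+1$.
\end{proof}

The two cases we need are conjugacy classes and double cosets.

\section{Irreducible characters}\label{s:irr}

We grow a tree whose leaves are the irreducible characters of $G$, and encode the leaves by words.

\subsection{The tree}\label{ss:tree}

A \emph{node of level $i$} is a pair $(H,\varphi)$, where $H\leq G$ and $\varphi$ is an $H$-invariant linear character of $H_i$. The \emph{root} is $(G,0)$, of level $0$. From now on, only the nodes that descend from the root by the following rules are considered.

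Let $(H,\varphi)$ be a node of level $i-1$. If $i\notin I(H)$, its only child is $(H,\varphi)$, regarded as a node of level $i$, and we say that $i$ is a \emph{closing} position.

Suppose that $i\in I(H)$. Throughout the paper we write
\[
Z=H_{i-1},\qquad A=H_i,\qquad a=h_i.
\]
The group $A/\ker\varphi$ is generated by a central subgroup and one more element, so it is abelian. Hence $\varphi$ has $p$ extensions to $A$. They are the characters $\varphi_y$ with
\[
\varphi_y(a)=\theta+y/p,\qquad y\in\Zb/p,
\]
where $\theta\in[0,1/p)$ is defined by $p\theta=\varphi(a^p)$. The group $H$ permutes these extensions. For $h\in H$ we have $a^{-1}hah^{-1}\in Z$, so the permutation is a translation. Thus there is a morphism $c:H\to\Zb/p$, vanishing on $A$, such that
\begin{equation}\label{e:c}
\varphi(a^{-1}hah^{-1})=c(h)/p,\qquad
\varphi_y(hwh^{-1})=\varphi_{y+c(h)}(w)\quad(w\in A).
\end{equation}
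There are two cases.
\begin{itemize}
\item If $c=0$, the position $i$ is \emph{free}. The node has the $p$ children $(H,\varphi_y)$, with the same basis of $H$.
\item If $c\neq0$, the position $i$ is \emph{opening}. The only child is $(H^\circ,\varphi_0)$, where $H^\circ=\ker c$ has the basis~\eqref{e:kernel}. We keep the notation $b$ for the element used there, so that $c(b)=1$.
\end{itemize}
In the second case exactly one position $j>i$ is removed from $I(H)$. It will be closing when it is reached. We say that $(i,j)$ is an \emph{arc}. The nodes of level $m$ are the \emph{leaves}.

\subsection{Reduced words}

A word $y\in(\Zb/p)^m$ determines a path from the root to a leaf: at a free position $i$, go to the child given by $y_i$. The word is \emph{reduced} if its digits at the opening and closing positions of this path are zero. Each leaf comes from exactly one reduced word $\xi$. We denote the leaf by $(H_\xi,\varphi_\xi)$ and put
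\[
\chi_\xi=\Ind_{H_\xi}^G\ee(\varphi_\xi).
\]

For a node $(H,\varphi)$ of level $i$, let $\cf(H,\varphi)$ be the space of class functions $f$ on $H$ such that $f(gz)=\ee(\varphi(z))f(g)$ for all $z\in H_i$. It is spanned by the irreducible characters of $H$ that lie over $\varphi$.

\begin{proposition}\label{p:irr}
The map $\xi\mapsto\chi_\xi$ is a bijection from the reduced words to the irreducible characters of $G$. If $\xi$ has $d$ arcs, then $\chi_\xi(1)=p^d$. For each $i$, induction gives an isometry from the orthogonal sum of the spaces $\cf(H,\varphi)$, over the nodes of level $i$, onto the space of class functions on $G$.
\end{proposition}
\begin{proof}
At a free position, each irreducible character of $H$ over $\varphi$ lies over exactly one $\varphi_y$. At an opening position, the $\varphi_y$ form one orbit with stabilizer $H^\circ$. By the Clifford correspondence~\cite[Theorem~6.11]{Isa}, induction is then a bijection from the irreducible characters of $H^\circ$ over $\varphi_0$ to those of $H$ over $\varphi$. At a leaf, the only irreducible character over $\varphi$ is $\ee(\varphi)$. Each arc divides $|H|$ by $p$.
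\end{proof}

By Lemma~\ref{l:sub}, the path of a word is found efficiently, since all character values that occur have denominator dividing $p^m$. So we can efficiently decide whether a word is reduced. The representation $\pi_\xi$ affording $\chi_\xi$ is also explicit. Its basis is $T(G/H_\xi)$, and $g$ sends $t$ to $\ee(\varphi_\xi(h))\,t'$, where $gt=t'h$.

The path of a word depends only on its free digits. Reading off the remaining digits gives an analogue of the Robinson--Schensted correspondence.

\begin{corollary}\label{c:rs}
The words $y\in(\Zb/p)^m$ are in efficient bijection with the triples $(\xi,P,Q)$, where $\xi$ is a reduced word with $d$ arcs and $P,Q\in(\Zb/p)^d$. The words $P$ and $Q$ list the digits of $y$ at the opening and at the closing positions.
\end{corollary}

For example, let $G=\Un_4(p)$. The positions are $14,13,24,12,23,34$, in this order. The reduced matrices are as follows.
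\[
\begin{array}{c|c|c|c}
\text{conditions}&\text{arcs}&\text{arbitrary entries}&\text{number}\\\hline
\xi_{14}\neq0&(13,34),\ (24,12)&\xi_{23}&p(p-1)\\
\xi_{14}=0,\ \xi_{13}\neq0&(12,23)&\xi_{24},\xi_{34}&p^2(p-1)\\
\xi_{14}=\xi_{13}=0,\ \xi_{24}\neq0&(23,34)&\xi_{12}&p(p-1)\\
\xi_{14}=\xi_{13}=\xi_{24}=0&\text{none}&\xi_{12},\xi_{23},\xi_{34}&p^3
\end{array}
\]
The total is the known class number $2p^3+p^2-2p$.

\section{From conjugacy classes to characters}\label{s:bij}

Each level of the tree gives a basis of the space of class functions. Lemma~\ref{l:key} compares the bases at consecutive levels. The bijection and the factorization of the character table both follow from it.

\subsection{Intermediate bases}

Let $(H,\varphi)$ be a node of level $i$. A coset $gH_i$ is \emph{regular} if
\[
\varphi(g^{-1}hgh^{-1})=0\quad\text{for all $h\in H$ such that }g^{-1}hgh^{-1}\in H_i.
\]
Consider the functions in $\cf(H,\varphi)$ that are supported over the conjugacy class of $gH_i$ in $H/H_i$. Such a function is determined by its value at $g$, and this value can be nonzero exactly when $gH_i$ is regular. So these functions form a line if the class is regular, and vanish otherwise.

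Let $\Omega_i$ be the set of pairs consisting of a node $(H,\varphi)$ of level $i$ and a regular class of $H/H_i$. Inducing to $G$, we attach to each $\omega\in\Omega_i$ a line $L_\omega$ of class functions on $G$. By Proposition~\ref{p:irr}, for each $i$ the space of class functions is the orthogonal sum of these lines.

The set $\Omega_0$ is the set of conjugacy classes of $G$, and its lines are spanned by the characteristic functions. The set $\Omega_m$ is the set of leaves, and its lines are spanned by the irreducible characters.

\subsection{Two bases for one space}\label{ss:two}

Fix a node $(H,\varphi)$ of level $i-1$ with $i\in I(H)$, and a conjugacy class $\Kc$ of $H/A$. Let $\Omega^-\subseteq\Omega_{i-1}$ consist of the regular classes of $H/Z$, at this node, that map onto $\Kc$. Let $\Omega^+\subseteq\Omega_i$ consist of the regular classes, at the children of this node, that are contained in $\Kc$. As the node and $\Kc$ vary, these sets partition the parts of $\Omega_{i-1}$ and $\Omega_i$ at which $i$ is not closing.

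Let $g$ be the least representative of $\Kc$, and let $C\leq H$ be the stabilizer of $gA$ under conjugation. For $h\in C$ put
\[
\gamma(h)=g^{-1}hgh^{-1}\in A,\qquad \beta(h)=\partial_i(\gamma(h)).
\]
As in the proof of Lemma~\ref{l:orbit}, $\beta:C\to\Zb/p$ is a morphism. Consider the following conditions on digits $x$ and $y$.
\begin{align}
\varphi(\gamma(h))+x\,c(h)/p&=0\qquad\text{for all $h\in C$ with }\beta(h)=0,\label{e:x}\\
\varphi_0(\gamma(h))+y\,\beta(h)/p&=0\qquad\text{for all $h\in C$ with }c(h)=0.\label{e:y}
\end{align}

\begin{lemma}\label{l:key}
\begin{enumerate}
\item[(i)] The set $\Omega^-$ is in bijection with the set of solutions $x$ of~\eqref{e:x} modulo $\beta(C)$. The solution $x$ gives the class of $ga^xZ$.
\item[(ii)] The set $\Omega^+$ is in bijection with the set of solutions $y$ of~\eqref{e:y} modulo $c(C)$. If $i$ is free, $y$ gives the class $\Kc$ at the child $(H,\varphi_y)$. If $i$ is opening, it gives the class of $b^ygb^{-y}A$ at the child $(H^\circ,\varphi_0)$.
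\item[(iii)] The lines of $\Omega^-$ and those of $\Omega^+$ span the same space. Its dimension is $0$ or $p$ if $\beta$ and $c$ both vanish on $C$, and is at most $1$ otherwise.
\item[(iv)] If the dimension is $p$, then unit vectors can be chosen on these lines so that the change of basis is $F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the space of functions $u$ on $A$ such that $u(wz)=\ee(\varphi(z))u(w)$ for $z\in Z$. It has dimension $p$. Conjugation on the coset $gA$ makes $C$ act on $E$, by
\[
u^h(w)=u\bigl(\gamma(h)\,hwh^{-1}\bigr).
\]
Let $W$ be the space of functions $f\in\cf(H,\varphi)$ supported over $\Kc$. Sending $f$ to the function $w\mapsto f(gw)$ identifies $W$ with the space of invariants $E^C$. This is an isometry up to a constant factor.

The space $E$ has two orthogonal bases. The first consists of the functions $\delta_x$, where $\delta_x$ is supported on $a^xZ$ and $\delta_x(a^x)=1$. The second consists of the functions $\epsilon_y=\ee(\varphi_y)$. They are related by
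\begin{equation}\label{e:fourier}
\epsilon_y=\sum_x\ee(x\theta+xy/p)\,\delta_x.
\end{equation}
The group $C$ permutes the lines of each basis. When a group permutes the lines of a basis, its invariants have a basis with one vector for each orbit whose stabilizers fix their lines pointwise, and that vector is supported on the orbit. We apply this twice.

An element $h$ sends the line of $\delta_x$ to that of $\delta_{x-\beta(h)}$. The orbits correspond to the classes of $H/Z$ over $\Kc$. If $\beta(h)=0$, then by~\eqref{e:c} the element $h$ multiplies $\delta_x$ by $\ee(t)$, where
\[
t=\varphi\bigl((ga^x)^{-1}h\,(ga^x)\,h^{-1}\bigr)=\varphi(\gamma(h))+x\,c(h)/p.
\]
Hence~\eqref{e:x} says that $ga^xZ$ is regular. This proves (i), and shows that the invariants obtained from the first basis span the lines of $\Omega^-$.

For the second basis,~\eqref{e:c} gives
\[
\epsilon_y^h=\ee\bigl(\varphi_y(\gamma(h))\bigr)\,\epsilon_{y+c(h)},\qquad
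\varphi_y(\gamma(h))=\varphi_0(\gamma(h))+y\,\beta(h)/p.
\]
So $E^C$ has a basis indexed by the solutions of~\eqref{e:y} modulo $c(C)$. If $i$ is free, then~\eqref{e:y} says that $gA$ is regular at the child $(H,\varphi_y)$, and $\epsilon_y$ spans the corresponding line.

Suppose that $i$ is opening. If $c(g)\neq0$, then $\Omega^+$ is empty. Also~\eqref{e:y} has no solution, since $a\in C$, $c(a)=0$ and $\varphi_y(\gamma(a))=-c(g)/p$. If $c(g)=0$, put $g_y=b^ygb^{-y}$. The cosets $g_yA$ represent the classes of $H^\circ/A$ in $\Kc$, and $g_yA$ is conjugate to $g_{y'}A$ under $H^\circ$ exactly when $y-y'\in c(C)$. The stabilizer of $g_yA$ in $H^\circ$ is $b^y(C\cap H^\circ)b^{-y}$, and $\varphi_0(b^y\gamma(h)b^{-y})=\varphi_y(\gamma(h))$. Hence~\eqref{e:y} says that $g_yA$ is regular. Finally, for $f\in\cf(H^\circ,\varphi_0)$ and $w\in A$,
\[
(\Ind_{H^\circ}^Hf)(gw)=\sum_y f(b^ygwb^{-y})=\sum_y f(g_y)\,\epsilon_y(w).
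\]
So the line of the class of $g_yA$ is spanned by the invariant supported on the orbit of $y$. This proves (ii), and shows that the lines of $\Omega^+$ also span $E^C$.

If $\beta$ or $c$ is nonzero on $C$, then $C$ is transitive on the lines of one of the two bases, so $\dim E^C\leq1$. If both vanish, then $h$ acts on $E$ as the scalar $\ee(\varphi(\gamma(h)))$, so $E^C$ is $0$ or $E$. This proves (iii), and (iv) follows from~\eqref{e:fourier}.
\end{proof}

\subsection{The bijection}\label{ss:bij}

Define $\Phi_i:\Omega_{i-1}\to\Omega_i$ as follows. At a closing position it is the identity. Otherwise it sends each set $\Omega^-$ to the corresponding $\Omega^+$. If these sets have one element, there is no choice. If they have $p$ elements, the element with digit $x$ goes to the element with digit $y=x$. Let
\[
\Phi=\Phi_m\circ\dots\circ\Phi_1.
\]

\begin{theorem}\label{t:bij}
The map $\Phi$ is a bijection from the conjugacy classes of $G$ to its irreducible characters. Given an element of $G$, the reduced word of the image of its class is computed efficiently. Given a reduced word, an element of the corresponding class is computed efficiently.
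\end{theorem}
\begin{proof}
Each $\Phi_i$ is a bijection by Lemma~\ref{l:key}. We store an element of $\Omega_i$ as the path to its node together with a representative of its class.

To evaluate $\Phi_i$, apply Lemma~\ref{l:orbit} to the representative. This gives $g$ and $C$, and conjugates the representative into a coset $ga^xZ$. Evaluate $\beta$ and $c$ on a basis of $C$. If both vanish, put $y=x$. Otherwise solve~\eqref{e:y}. Its left side is a linear character of $C\cap\ker c$, so the condition need only be imposed on a basis of this group. It is then a system of at most $m$ linear equations in one unknown modulo $p$. Part (ii) of Lemma~\ref{l:key} turns a solution into the image.

To evaluate the inverse, apply Lemma~\ref{l:orbit} in the group $H$ of the parent node. This gives $g$, $C$, and an element $h$ that conjugates $gA$ to the given coset. If $i$ is free, the child determines $y$. If $i$ is opening, $y=c(h)$. Then either put $x=y$ or solve~\eqref{e:x} in the same way.
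\end{proof}

For instance, let $G=\Un_3(p)$. The class of a noncentral matrix $u$ goes to the linear character with $\xi_{12}=u_{12}$ and $\xi_{23}=u_{23}$. The class of a central matrix $u$ goes to the character whose reduced matrix is $u_{13}E_{13}$.

\subsection{The character table}

Let $k(G)$ be the number of conjugacy classes. The \emph{normalized character table} is the unitary matrix with entries $\sqrt{|\Kc|/|G|}\,\chi(\Kc)$, where $\chi$ runs over the irreducible characters and $\Kc$ over the classes. We use $\Phi$ to index its rows by classes too.

\begin{theorem}\label{t:table}
The normalized character table of a group of order $p^m$ is a product $Y_m\cdots Y_1$, where each $Y_i$ is block diagonal for some ordering of the classes. Each block is either a scalar of modulus $1$, or the matrix $F_p$ multiplied on both sides by diagonal unitary matrices. In particular, the table and its inverse can be applied to a vector in $O\bigl(k(G)\log|G|\bigr)$ arithmetic operations.
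\end{theorem}
\begin{proof}
Choose a unit vector on each line $L_\omega$. At level $0$ take the normalized characteristic functions, and at level $m$ take the irreducible characters. Identify all the sets $\Omega_i$ by means of the maps $\Phi_i$, and let $Y_i$ express the basis of level $i$ in that of level $i-1$. Its form is given by Lemma~\ref{l:key}. Since $F_p$ can be applied in $O(p\log p)$ operations~\cite{Blu}, each $Y_i$ takes $O(k(G)\log p)$.
\end{proof}

The count treats the entries of the factors as given constants. For $G=\Un_n(q)$, Higman's bound~\cite{Hig} gives $k(G)\leq|G|^{1/2+o(1)}$ as $n$ grows. So on class functions this is much faster than a Fourier transform over the whole group.

\section{Induced representations}\label{s:induced}

We now send an arbitrary monomial representation down the tree. This yields multiplicities, and also the isomorphisms that realize them.

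\subsection{Runs}\label{ss:runs}

Let $\lambda$ be a linear character of $K\leq G$. The induced representation $V(K,\lambda)$ is spanned by unit vectors $[g]$, $g\in G$, subject to $[gk]=\ee(\lambda(k))[g]$ for $k\in K$. The group acts by left multiplication, and any left transversal of $K$ gives an orthonormal basis.

The pair $(K,\lambda)$ \emph{lies over} a node $(H,\varphi)$ of level $i$ if $H_i\leq K\leq H$ and $\lambda$ extends $\varphi$. Every pair lies over the root. The only pair over a leaf is the leaf itself.

Let $(K,\lambda)$ lie over a node $(H,\varphi)$ of level $i-1$. If $i$ is closing, it also lies over the child. Otherwise, we first replace it by pairs whose subgroup contains $A$. There are three cases.

\smallskip
(a) \emph{$A\not\leq K$ and $c$ vanishes on $K$.} Then $K\cap A=Z$ and each $\varphi_y$ is $K$-invariant. So $\lambda$ and $\varphi_y$ have a common extension $\lambda_y$ to $KA$. Define
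\begin{equation}\label{e:a}
V(K,\lambda)\to\bigoplus_yV(KA,\lambda_y),\qquad[g]\mapsto p^{-1/2}\sum_y[g]_y.
\end{equation}
For $t\in T(G/KA)$, this map sends
\begin{equation}\label{e:a2}
[ta^x]\mapsto p^{-1/2}\,\ee(x\theta)\sum_y\ee(xy/p)\,[t]_y.
\end{equation}

(b) \emph{$A\not\leq K$ and $c$ does not vanish on $K$.} Let $K^\circ=K\cap\ker c$. Let $\lambda_0$ be the common extension of $\lambda|_{K^\circ}$ and $\varphi_0$ to $K^\circ A$. Choose $k\in K$ with $c(k)=1$, as in Lemma~\ref{l:sub}. Define
\[
V(K,\lambda)\to V(K^\circ A,\lambda_0),\qquad[g]\mapsto p^{-1/2}\sum_z\ee(-z\lambda(k))\,[gk^z].
\]
The sum is an average over $K/K^\circ$, so the map is well defined. For $t\in T(G/KA)$, it follows from~\eqref{e:c} that it sends
\begin{equation}\label{e:b2}
[ta^x]\mapsto p^{-1/2}\,\ee(x\theta)\sum_z\ee(-xz/p)\,\ee(-z\lambda(k))\,[tk^z].
\end{equation}

(c) \emph{$A\leq K$.} The pair is left unchanged.
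\smallskip

The elements $ta^x$ form a transversal of $K$, and in case (b) the elements $tk^z$ form a transversal of $K^\circ A$. So by~\eqref{e:a2} and~\eqref{e:b2}, both maps are unitary isomorphisms of representations.

Let $(K',\lambda')$ be one of the resulting pairs. The restriction of $\lambda'$ to $A$ is some $\varphi_y$. If $i$ is free, the pair lies over the child $(H,\varphi_y)$. If $i$ is opening, then $K'\leq H^\circ$, because $\varphi_y$ is $K'$-invariant. We then replace the pair by its conjugate, with subgroup $b^yK'b^{-y}$ and character $k\mapsto\lambda'(b^{-y}kb^y)$. This lies over $(H^\circ,\varphi_0)$, and
\begin{equation}\label{e:conj}
[g]\mapsto[gb^{-y}]
\end{equation}
is a unitary isomorphism between the two representations.

Start at the root and continue to level $m$. A \emph{run} of $(K,\lambda)$ is a sequence of choices of the digit $y$, one each time case (a) occurs. Each run ends at a leaf, which is found efficiently by Lemma~\ref{l:sub}. Composing the maps above proves the following.

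\begin{proposition}\label{p:runs}
The representation $V(K,\lambda)$ is isomorphic to the direct sum, over all runs, of the representations $\pi_\xi$ at which they end.
\end{proposition}

In particular, if $V(K,\lambda)$ is irreducible, there is only one run, and it computes the reduced word of this representation.

\subsection{Restrictions and tensor products}

Let $\Gamma$ be a $p$-group with coordinates, let $G\leq\Gamma$, and let $(K,\lambda)$ be the leaf of an irreducible character $\chi$ of $\Gamma$. For $g\in\Gamma$, let $K_g=G\cap gKg^{-1}$, and define $\lambda_g(u)=\lambda(g^{-1}ug)$ for $u\in K_g$.

\begin{theorem}\label{t:rule}
The multiplicity of $\chi_\xi$ in the restriction of $\chi$ to $G$ is the number of pairs consisting of
\begin{itemize}
\item an element $g\in\Gamma$ that is least in its double coset $GgK$, and
\item a run of $(K_g,\lambda_g)$ that ends at $\xi$.
\end{itemize}
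Such pairs are recognized efficiently. The same holds for the multiplicities in a tensor product of two irreducible characters of $G$.
\end{theorem}
\begin{proof}
By Mackey's formula, the restriction is the direct sum of the $V(K_g,\lambda_g)$, one for each double coset. Apply Proposition~\ref{p:runs}. Lemma~\ref{l:orbit}, with $D=G\times K$, tests whether $g$ is least and finds its stabilizer. The projection of the stabilizer to $G$ is $K_g$. For tensor products, restrict from $G\times G$ to the diagonal.
\end{proof}

\subsection{The Fourier transform}

We use two standard facts about quantum circuits. First, an efficient bijection between sets of bit strings whose inverse is efficient can be carried out in place, with all work space returned to zero~\cite{Ben}. At the same time, each basis vector can be multiplied by $\ee(t)$ for an efficiently computed rational $t$, to any precision $\varepsilon$, at a cost polynomial in $\log(1/\varepsilon)$. We call such an operation an \emph{efficient monomial map}. Second, $F_p$ can be approximated within $\varepsilon$ by a circuit of size polynomial in $\log p$ and $\log(1/\varepsilon)$~\cite{Kit}.

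\begin{theorem}\label{t:qft}
Each of the following isometries is approximated within $\varepsilon$ by a uniformly constructed quantum circuit, whose number of gates and group operations is polynomial in $s$ and $\log(1/\varepsilon)$.
\begin{enumerate}
\item[(i)] The decompositions into irreducible representations given by Proposition~\ref{p:runs} and Theorem~\ref{t:rule}.
\item[(ii)] The Fourier transform of $G$,
\[
\ket{g}\mapsto\sum_\xi\sqrt{\frac{\chi_\xi(1)}{|G|}}\sum_{t,t'\in T(G/H_\xi)}\pi_\xi(g)_{t,t'}\,\ket{\xi,t,t'}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
At level $i$, store a basis vector as the choices made so far, together with an element of $T(G/K)$ for the current pair $(K,\lambda)$. The choices determine the node and the pair efficiently, so these data can be computed when needed and then erased. By Lemma~\ref{l:sub}, passing between $T(G/K)$ and any of the other transversals in Section~\ref{ss:runs} is an efficient monomial map. So is~\eqref{e:conj}.

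By~\eqref{e:a2} and~\eqref{e:b2}, the passage from one level to the next consists of efficient monomial maps and at most one application of $F_p^{\pm1}$ to a single digit, controlled by the earlier choices. There are $m$ levels, and the errors add. This realizes Proposition~\ref{p:runs}. The isomorphism in Mackey's formula is an efficient monomial map by Lemmas~\ref{l:sub} and~\ref{l:orbit}, and (i) follows.

For (ii), start from $K=1$. Over each node of level $i$, the current subgroup is then $H_i$. So case (a) occurs at every free or opening position. A run consists of a reduced word $\xi$ and of digits $y_1,\dots,y_d$ at its opening positions, and its length is $\log_p|H_\xi|$. Let $b_1,\dots,b_d$ be the elements $b$ at these positions, and put $w=b_1^{-y_1}\cdots b_d^{-y_d}$. By~\eqref{e:a} and~\eqref{e:conj}, the map in (i) is
\[
[g]\mapsto\sum_\xi|H_\xi|^{-1/2}\sum_w\ket{\xi,w}\otimes[gw].
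\]
For fixed $\xi$, the elements $w$ form a left transversal of $H_\xi$. Indeed, the digits $y_1,y_2,\dots$ are recovered from the coset one at a time, by applying the successive morphisms $c$. Write $w=t'h$ with $t'\in T(G/H_\xi)$ and $h\in H_\xi$. Then
\[
[gw]=\ee(\varphi_\xi(h))\sum_t\pi_\xi(g)_{t,t'}\,[t].
\]
Apply the efficient monomial map $\ket{\xi,w}\mapsto\ee(-\varphi_\xi(h))\ket{\xi,t'}$. Since $|H_\xi|=|G|/\chi_\xi(1)$, the result is the Fourier transform.
\end{proof}

\section{The Hopf monoid of class functions}\label{s:hopf}

We return to unitriangular matrices and describe $\CF(\Un)$ on the basis of irreducible characters.

Recall from~\cite{ABT} that $\CF(\Un)[I]$ is the sum, over the linear orders on a finite set $I$, of the spaces of class functions on the corresponding unitriangular groups. We identify a linearly ordered set of size $n$ with $\{1,\dots,n\}$. The product, written $\ast$, is inflation along the morphism
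\[
\rho:\Un_{n_1+n_2}\to\Un_{n_1}\times\Un_{n_2}
\]
that keeps the two diagonal blocks. For a decomposition $I=S\sqcup T$, the coproduct $\Delta_{S,T}$ is restriction to the subgroup $\Un_S\times\Un_T$ of matrices with no nonzero entry linking $S$ to $T$.

\subsection{The product}

Let $\oplus$ denote the block diagonal sum of matrices. For a matrix $u$, we write $\Phi(u)$ for the image of its conjugacy class.

\begin{proposition}\label{p:prod}
\begin{enumerate}
\item[(i)] The matrix $\xi_1\oplus\xi_2$ is reduced if and only if $\xi_1$ and $\xi_2$ are. In this case, $\chi_{\xi_1}\ast\chi_{\xi_2}=\chi_{\xi_1\oplus\xi_2}$.
\item[(ii)] For unitriangular matrices $u_1$ and $u_2$, we have $\Phi(u_1\oplus u_2)=\Phi(u_1)\ast\Phi(u_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G^1$ and $G^2$ be the two diagonal blocks of $G=\Un_{n_1+n_2}$, and let $N=\ker\rho$. Each position of $G$ belongs to one of $N$, $G^1$, $G^2$, and the positions of each block occur in their usual order. Call a node $(H,\varphi)$ \emph{split} if
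\[
H=N\rtimes(H^1\times H^2),\qquad\varphi=(\varphi^1+\varphi^2)\circ\rho,
\]
where $(H^1,\varphi^1)$ and $(H^2,\varphi^2)$ are nodes for the two blocks at the corresponding levels, and the basis of $H$ consists of their bases and the elementary matrices in $N$. The root is split.

At a position of $N$, the element $a$ and all its commutators lie in $N$, and $a^p=1$. So $c=0$ and $\theta=0$. The position is free, and the child with digit $0$ is split. At a position of $G^1$, the morphism $c$ is the pullback of the one for $H^1$. So the position has the same type in both trees, the change of basis~\eqref{e:kernel} affects only $H^1$, and the children are split. The same holds for $G^2$. Thus the word $\xi_1\oplus\xi_2$ leads to the split leaf formed from the leaves of $\xi_1$ and $\xi_2$. This proves (i).

For (ii), we show by induction that the element of $\Omega_i$ reached from $u_1\oplus u_2$ consists of a split node and the class of a block diagonal matrix, whose blocks represent the elements reached from $u_1$ and $u_2$. Closing positions require no argument.

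Use the notation of Section~\ref{ss:two}. The map $\rho$ deletes the digits at the positions of $N$ and keeps the others. Hence the least representative of $\Kc$ is $g=g^1\oplus g^2$, where $g^1$ and $g^2$ are the least representatives for the blocks: no conjugate can have a smaller digit at the highest position where it differs from $g$. Moreover, $\rho(C)$ is the product $C^1\times C^2$ of their stabilizers.

At a position of $N$, the current class is the one with $x=0$. The digit $y=0$ satisfies~\eqref{e:y}, because both blocks are regular. Since $c=0$, the map $\Phi_i$ selects $y=0$ in either case of its definition.

At a position of $G^1$, the functions $\beta$, $c$ and $\varphi_y\circ\gamma$ on $C$ are pulled back from $C^1$. Here we use that the second block is regular. The digit $x$ and the element $b$ are also those of the first block. So $\Phi_i$ acts on the first block as it does in $G^1$, and leaves the second unchanged. The case of $G^2$ is the same.
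\end{proof}

Call a matrix \emph{atomic} if it is not a block diagonal sum of two smaller matrices. Call a conjugacy class atomic if all its elements are. Every matrix is a sum of atomic ones in exactly one way.

\begin{corollary}\label{c:free}
The monoid $\CF(\Un)$ is freely generated by the characters $\chi_\xi$ with $\xi$ reduced and atomic. The map $\Phi$ restricts to a bijection from the atomic classes to these generators.
\end{corollary}
\begin{proof}
The first statement follows from part (i) of Proposition~\ref{p:prod}. By part (ii), $\Phi$ maps the nonatomic classes onto the nontrivial products of irreducible characters.
\end{proof}

That $\CF(\Un)$ is free was noted in~\cite{ABT}, using the methods of~\cite{AM}. The corollary gives generators that can be recognized efficiently.

\subsection{The coproduct}

Write
\[
\Delta_{S,T}(\chi_\xi)=\sum_{\eta,\eta'}m^{\xi}_{\eta,\eta'}\,\chi_\eta\otimes\chi_{\eta'}.
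\]
The character $\chi_\eta\otimes\chi_{\eta'}$ of $\Un_S\times\Un_T$ is induced from the product of two leaves. Its reduced word, for the coordinates inherited from $\Un_n$, is therefore found by a single run. So Theorem~\ref{t:rule} gives $m^{\xi}_{\eta,\eta'}$ as the number of elements of a set of short strings that are recognized in polynomial time. Functions of this form make up the class $\SP$.

\begin{corollary}\label{c:sharp}
The coefficients $m^{\xi}_{\eta,\eta'}$ are in $\SP$. So are the Kronecker coefficients $\langle\chi_\xi\chi_\eta,\chi_{\eta'}\rangle$ of $\Un_n(q)$.
\end{corollary}

Proposition~\ref{p:prod} and Theorem~\ref{t:rule} together describe $\CF(\Un)$ in terms of reduced matrices.

\section{Hardness}\label{s:hard}

Supercharacter values are given by a product formula~\cite{Yan,DI}. We show that no such formula should be expected for the irreducible characters or for their structure constants. The method is to encode equations by configurations of flags. It is in the spirit of the work of Halasi and P\'alfy on pattern groups~\cite{HP}. In this section $q$ is fixed.

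\subsection{Characters attached to chains of matrices}\label{ss:chain}

Divide the matrices of $\Un_{kr}$ into $r\times r$ blocks $u_{ij}$. Then $\Un_{kr}=R\rtimes L$, where $L=(\Un_r)^k$ consists of the block diagonal matrices, and $R$ of those whose diagonal blocks are the identity. Fix a nontrivial linear character $\psi$ of the additive group of $\Fb_q$. A sequence $M=(M_1,\dots,M_{k-1})$ of $r\times r$ matrices defines a linear character of $R$ by
\[
\psi_M(u)=\psi\Bigl(\sum_i\tr(M_iu_{i,i+1})\Bigr).
\]
The group $L$ permutes these characters according to $(l\cdot M)_i=l_{i+1}M_il_i^{-1}$. Let $L_M$ be the stabilizer of $M$. Extend $\psi_M$ by zero on $L_M$, and let $\zeta_M$ be the character of $\Un_{kr}$ induced from $R\rtimes L_M$.

The representation has a basis indexed by the orbit of $M$. The group $L$ permutes this basis transitively, and $R$ acts on it diagonally by distinct characters. Hence $\zeta_M$ is irreducible. Given generators of $L_M$, its reduced matrix is found efficiently by Proposition~\ref{p:runs}.

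For example, take $k=r=2$ and $M=E_{21}$. The orbit consists of the matrices
\[
P(\alpha,\alpha')=\begin{pmatrix}\alpha&\alpha\alpha'\\1&\alpha'\end{pmatrix},\qquad\alpha,\alpha'\in\Fb_q.
\]
We obtain an irreducible character $\tau$ of $\Un_4$ with
\begin{equation}\label{e:tau}
\tau\begin{pmatrix}1&B\\0&1\end{pmatrix}=\sum_{\alpha,\alpha'}\ee\bigl(\psi(\tr P(\alpha,\alpha')B)\bigr).
\end{equation}

\subsection{A configuration of flags}

\begin{lemma}\label{l:flags}
Let $B_1,\dots,B_e$ be linear maps from $\Fb_q^d$ to the $2\times2$ matrices. Put $r=2d+4$ and $k=e+3$. One can construct in polynomial time an injective morphism $x\mapsto z_x$ from $\Fb_q^d$ to $\mathrm{GL}_r(q)$, and invertible matrices $a_1,\dots,a_k$, with the following properties.
\begin{enumerate}
\item[(i)] Each matrix $a_i^{-1}z_xa_i$ is unitriangular. For $i\leq e$, its upper left $4\times4$ block is $\left(\begin{smallmatrix}1&B_i(x)\\0&1\end{smallmatrix}\right)$.
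\item[(ii)] If $a_i^{-1}za_i$ is unitriangular for $i=e+1,e+2,e+3$, then $z=z_x$ for some $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a space with basis $f,f',o_1,o_2$ and $v_j,v'_j$ for $1\leq j\leq d$. Let $z_x$ fix the first four vectors and send
\[
v_j\mapsto v_j+x_jf,\qquad v'_j\mapsto v'_j+x_jf'.
\]
Each $a_i$ is specified by the ordered basis that forms its columns. The last three are
\begin{gather*}
f,\ v_1,\dots,v_d,\ f',\ v'_1,\dots,v'_d,\ o_1,\ o_2;\\
o_2,\ o_1,\ f',\ v'_d,\dots,v'_1,\ f,\ v_d,\dots,v_1;\\
f+f',\ v_1+v'_1,\dots,v_d+v'_d,\ f',\ v'_1,\dots,v'_d,\ o_1,\ o_2.
\end{gather*}
A map that is unitriangular in the first two fixes $f,f',o_1,o_2$ and sends $v_j\mapsto v_j+x_jf$ and $v'_j\mapsto v'_j+x'_jf'$, for some $x$ and $x'$. It is unitriangular in the third exactly when $x=x'$. This gives (ii).

For $i\leq e$, choose $w_1$ and $w_2$ in the span of the $v_j$ and $v'_j$ such that
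\[
z_xw_l-w_l=B_i(x)_{1l}\,f+B_i(x)_{2l}\,f'\qquad(l=1,2).
\]
This is possible since the entries of $B_i$ are linear forms. Take the basis $f$, $f'$, $o_1+w_1$, $o_2+w_2$, followed by the $v_j$ and $v'_j$.
\end{proof}

\subsection{Multiplicities and values}

\begin{theorem}\label{t:hard}
Consider a system of equations of degree at most $2$ over $\Fb_q$, and let $\nu$ be its number of solutions. From the system one can construct in polynomial time:
\begin{enumerate}
\item[(i)] a decomposition $S\sqcup T$ and reduced matrices with $m^{\xi}_{\eta,\eta'}=\nu$;
\item[(ii)] reduced matrices with $\langle\chi_\xi\chi_\eta,\chi_\xi\rangle=\nu$;
\item[(iii)] a reduced matrix $\xi$, a unitriangular matrix $u$ and an integer $N$ with $\chi_\xi(u)=q^N\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Introduce a pair of unknowns $(\alpha_i,\alpha'_i)$ for each original unknown and for each quadratic monomial. In the first case require $\alpha'_i=0$, and in the second equate $\alpha_i$ and $\alpha'_i$ to the two factors. We obtain a system with $\nu$ solutions whose equations are affine in the quantities $\alpha_i$, $\alpha'_i$ and $\alpha_i\alpha'_i$. It can be written as
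\[
\sum_{i=1}^e\tr P(\alpha_i,\alpha'_i)B_{ij}=0,\qquad j=1,\dots,d,
\]
for suitable $2\times2$ matrices $B_{ij}$. Apply Lemma~\ref{l:flags} with $B_i(x)=\sum_jx_jB_{ij}$, and put $M_i=a_{i+1}^{-1}a_i$. An element $l\in L$ fixes $M$ exactly when $a_il_ia_i^{-1}$ does not depend on $i$. Hence $L_M$ consists of the sequences $(a_i^{-1}z_xa_i)_i$ with $x\in\Fb_q^d$.

For $i\leq e$, let $\tau_i$ be the character of $\Un_r$ inflated from $\tau$ through the upper left $4\times4$ block. For $i>e$, let it be trivial. The character $\sigma=\tau_1\ast\dots\ast\tau_k$ is irreducible. By~\eqref{e:tau} and orthogonality,
\[
\langle\sigma,1\rangle_{L_M}=q^{-d}\sum_x\prod_{i\leq e}\sum_{\alpha_i,\alpha'_i}\ee\bigl(\psi(\tr P(\alpha_i,\alpha'_i)B_i(x))\bigr)=\nu.
\]

Let $S$ be the union of the odd blocks and $T$ that of the even blocks. The matrices in $\Un_S\times\Un_T$ have $u_{i,i+1}=0$ for all $i$. So the restriction of $\zeta_M$ to this group is inflated from the permutation character of $L$ on $L/L_M$. By Frobenius reciprocity, it contains $(\tau_1\ast\tau_3\ast\cdots)\otimes(\tau_2\ast\tau_4\ast\cdots)$ with multiplicity $\nu$. This proves (i).

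The character $\zeta_M\sigma$ is induced from the product of $\ee(\psi_M)$ and the restriction of $\sigma$ to $R\rtimes L_M$. This is the full stabilizer of $\psi_M$, so the Clifford correspondence gives $\langle\zeta_M\sigma,\zeta_M\rangle=\langle\sigma,1\rangle_{L_M}$. This proves (ii).

For (iii), introduce an unknown for each quadratic monomial, and one more unknown $x_1$ that is required to be $1$. The equations then take the form $\ell\ell'=\ell''$, with linear forms $\ell,\ell',\ell''$ in unknowns $x\in\Fb_q^d$. To the $i$-th equation attach
\[
B_i(x)=\begin{pmatrix}x_1&\ell\\\ell'&x_1+\ell''\end{pmatrix}.
\]
We may assume that there is at least one equation. Then $\nu$ is the number of $x$ such that $B_i(x)_{11}=\det B_i(x)=1$ for all $i$. Apply Lemma~\ref{l:flags} to these maps.

For $i\leq e$, rearrange the first four rows of $a_i^{-1}z_xa_i$ in the order $1,2,4,3$, and its first four columns in the order $3,4,2,1$. Then change the signs of the third and fourth rows. The leading principal minors of the resulting matrix are
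\[
B_i(x)_{11},\quad\det B_i(x),\quad B_i(x)_{11},\quad1,\ \dots,\ 1.
\]
Let $w_0$ be the antidiagonal permutation matrix. All leading principal minors of a matrix $Q$ equal $1$ exactly when $w_0Q\in\Un_rw_0\Un_r$. Put $w_i=w_0$ for $i\leq e$ and $w_i=1$ for $i>e$. Using part (ii) of Lemma~\ref{l:flags}, we obtain invertible matrices $A_i$ and $A'_i$ such that exactly $\nu$ matrices $z$ satisfy
\begin{equation}\label{e:cells}
A_i\,z\,A'_i\in\Un_rw_i\Un_r\qquad(i=1,\dots,k).
\end{equation}

Let $w$, $A$ and $A'$ be the block diagonal sums of the $w_i$, the $A_i$ and the $A'_i$. Let $J$ be the matrix with identity blocks on the diagonal and just above it. The matrices $l_1=A'^{-1}JA'$ and $l_2=AJA^{-1}$ lie in $\Un_{kr}$. Consider the character $\zeta_w$ of $\Un_{2kr}$, formed with two blocks of size $kr$. The stabilizer of $w$ has explicit generators, since $w$ is a permutation matrix. We have
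\[
\zeta_w(l_1\oplus l_2)=\bigl|\{M\in\Un_{kr}\,w\,\Un_{kr}: l_2M=Ml_1\}\bigr|.
\]
The equation $l_2M=Ml_1$ says that $A^{-1}MA'^{-1}$ commutes with $J$. Such a matrix is block upper triangular and constant along each block diagonal. Let $z$ be its main diagonal block. The set $\Un_{kr}\,w\,\Un_{kr}$ consists of the block upper triangular matrices whose $i$-th diagonal block lies in $\Un_rw_i\Un_r$. So the only condition is~\eqref{e:cells}, and the other $k-1$ blocks are arbitrary. Hence $\zeta_w(l_1\oplus l_2)=q^{(k-1)r^2}\nu$.
\end{proof}

The equations $x^2=x$, $z=xy$ and $z=1-x$ encode any Boolean circuit, without changing the number of solutions. Combining the theorem with Corollary~\ref{c:sharp} gives the following.

\begin{corollary}
For every fixed $q$, the coefficients of the coproduct of $\CF(\Un)$ on the irreducible characters are $\SP$-complete, and so are the Kronecker coefficients of the groups $\Un_n(q)$. In both cases, deciding whether a coefficient is nonzero is $\NP$-complete. Evaluating an irreducible character at a matrix is $\SP$-hard.
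\end{corollary}

\section{Applications}\label{s:app}

We close with three consequences.

\subsection{Counting generators}

The integers $c_n(q)$ are defined in~\cite{ABT} by
\[
\sum_{n\geq0}k(\Un_n(q))\,x^n=\Bigl(1-\sum_{n\geq1}c_n(q)\,x^n\Bigr)^{-1}.
\]
By Corollary~\ref{c:free}, $c_n(q)$ is the number of atomic reduced matrices of size $n$, and also the number of atomic conjugacy classes. The map $\Phi$ proves the equality of these two numbers bijectively.

\subsection{Random characters}

By Corollary~\ref{c:rs}, a uniformly random word leads to the character $\chi$ with probability $\chi(1)^2/|G|$. So the Plancherel measure of $\Un_n(q)$ can be sampled exactly, in polynomial time, from uniformly random digits.

More generally, each occurrence of case (a) in Section~\ref{ss:runs} splits a representation into $p$ parts of equal dimension. Hence a run with uniformly random digits selects a constituent of $V(K,\lambda)$ with probability proportional to its multiplicity times its degree. To do the same for a restriction or a tensor product, first choose a uniformly random element of $\Gamma$ and pass to its double coset.

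\subsection{Other groups}

A $p$-subgroup of $\mathrm{GL}_n(q)$, given by generators, is conjugated into $\Un_n(q)$ by repeatedly finding a common fixed vector. So Theorems~\ref{t:bij}, \ref{t:rule} and~\ref{t:qft} hold for it, with bounds polynomial in $n$, $\log q$ and the number of generators. This covers pattern groups, algebra groups given by a basis of the algebra, and the unipotent radicals of the finite classical groups, in every characteristic. Through permutation matrices, it also covers the $p$-subgroups of the symmetric groups. Finally, bijections and Fourier transforms pass to direct products, and so to nilpotent groups whose Sylow subgroups are given with coordinates.

\begin{thebibliography}{99}

\bibitem{ABT} M.~Aguiar, N.~Bergeron, and N.~Thiem. Hopf monoids from class functions on unitriangular matrices. \emph{Algebra Number Theory}, 7:1743--1779, 2013.

\bibitem{AM} M.~Aguiar and S.~Mahajan. On the Hadamard product of Hopf monoids. \emph{Canad. J. Math.}, 66:481--504, 2014.

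\bibitem{And} C.~A.~M. Andr\'e. Basic characters of the unitriangular group. \emph{J. Algebra}, 175:287--319, 1995.

\bibitem{Bac} D.~Bacon. How a Clebsch--Gordan transform helps to solve the Heisenberg hidden subgroup problem. \emph{Quantum Inf. Comput.}, 8:438--467, 2008.

\bibitem{Bau} U.~Baum. Existence and efficient construction of fast Fourier transforms on supersolvable groups. \emph{Comput. Complexity}, 1:235--256, 1991.

\bibitem{BC} U.~Baum and M.~Clausen. Computing irreducible representations of supersolvable groups. \emph{Math. Comp.}, 63:351--359, 1994.

\bibitem{Bea} R.~Beals. Quantum computation of Fourier transforms over symmetric groups. In \emph{Proc. 29th STOC}, pages 48--53, 1997.

\bibitem{Ben} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17:525--532, 1973.

\bibitem{Blu} L.~Bluestein. A linear filtering approach to the computation of discrete Fourier transform. \emph{IEEE Trans. Audio Electroacoust.}, 18:451--455, 1970.

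\bibitem{BD} M.~Boyarchenko and V.~Drinfeld. A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic. arXiv:math/0609769.

\bibitem{CCC} Computational complexity of counting I. Groups, graphs and orbits. Preprint, arXiv:2612.26025, 2026.

\bibitem{Con} S.~B. Conlon. Calculating characters of $p$-groups. \emph{J. Symbolic Comput.}, 9:535--550, 1990.

\bibitem{CGG} L.~Corwin, F.~P. Greenleaf, and G.~Gr\'elaud. Direct integral decompositions and multiplicities for induced representations of nilpotent Lie groups. \emph{Trans. Amer. Math. Soc.}, 304:549--583, 1987.

\bibitem{DI} P.~Diaconis and I.~M. Isaacs. Supercharacters and superclasses for algebra groups. \emph{Trans. Amer. Math. Soc.}, 360:2359--2392, 2008.

\bibitem{DM} P.~Diaconis and M.~Malliaris. Complexity and randomness in the Heisenberg groups (and beyond). \emph{New Zealand J. Math.}, 52:403--426, 2021.

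\bibitem{Evs} A.~Evseev. Reduction for characters of finite algebra groups. \emph{J. Algebra}, 325:321--351, 2011.

\bibitem{Gal} P.~X. Gallagher. The number of conjugacy classes in a finite group. \emph{Math. Z.}, 118:175--179, 1970.

\bibitem{Gud} P.~M. Gudivok, Yu.~V. Kapitonova, S.~S. Polyak, V.~P. Rud'ko, and A.~I. Tsitkin. Classes of conjugate elements of the unitriangular group. \emph{Cybernetics}, 26:47--57, 1990.

\bibitem{HP} Z.~Halasi and P.~P. P\'alfy. The number of conjugacy classes in pattern groups is not a polynomial function. \emph{J. Group Theory}, 14:841--854, 2011.

\bibitem{Hig} G.~Higman. Enumerating $p$-groups. I. Inequalities. \emph{Proc. London Math. Soc. (3)}, 10:24--30, 1960.

\bibitem{HEO} D.~F. Holt, B.~Eick, and E.~A. O'Brien. \emph{Handbook of computational group theory}. Chapman \& Hall/CRC, 2005.

\bibitem{IMW} C.~Ikenmeyer, K.~D. Mulmuley, and M.~Walter. On vanishing of Kronecker coefficients. \emph{Comput. Complexity}, 26:949--992, 2017.

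\bibitem{IPP} C.~Ikenmeyer, I.~Pak, and G.~Panova. Positivity of the symmetric group characters is as hard as the polynomial time hierarchy. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{Isa} I.~M. Isaacs. \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem{Kit} A.~Yu. Kitaev. Quantum measurements and the abelian stabilizer problem. arXiv:quant-ph/9511026.

\bibitem{Luk} E.~M. Luks. Computing in solvable matrix groups. In \emph{Proc. 33rd FOCS}, pages 111--120, 1992.

\bibitem{Mar} E.~Marberg. Iterative character constructions for algebra groups. \emph{Adv. Math.}, 228:2743--2765, 2011.

\bibitem{MRR} C.~Moore, D.~Rockmore, and A.~Russell. Generic quantum Fourier transforms. \emph{ACM Trans. Algorithms}, 2:707--723, 2006.

\bibitem{Pak} I.~Pak. What is a combinatorial interpretation? In \emph{Open problems in algebraic combinatorics}, Proc. Sympos. Pure Math. 110. Amer. Math. Soc., 2024.

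\bibitem{PS} I.~Pak and A.~Soffer. On Higman's $k(U_n(\Fb_q))$ conjecture. arXiv:1507.00411.

\bibitem{PRB} M.~P\"uschel, M.~R\"otteler, and T.~Beth. Fast quantum Fourier transforms for a class of non-abelian groups. In \emph{AAECC-13}, Lecture Notes in Comput. Sci. 1719, pages 148--159. Springer, 1999.

\bibitem{VA} A.~Vera-L\'opez and J.~M. Arregi. Conjugacy classes in Sylow $p$-subgroups of $\mathrm{GL}(n,q)$. \emph{J. Algebra}, 152:1--19, 1992.

\bibitem{Yan} N.~Yan. \emph{Representation theory of the finite unipotent linear groups}. PhD thesis, University of Pennsylvania, 2001.

\end{thebibliography}

\end{document}
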